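\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\title{Self-avoiding Cauchy walks, hard rods and percolation exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary trace of reflected planar Brownian motion jumps with an inverse-square rate. We solve the corresponding self-avoiding walk on $\Z$, in which a step $d$ has weight $d^{-2}$. The total weight of the $n$-step walks is computed exactly for every $n$, and the critical exponents are $\gamma=\nu=3/2$. The solution covers polymers of any tree shape and rests on an identity with a gas of hard rods. It yields all the star exponents, among them the exponent $1/3$ of Cardy's formula. It also shows that the loop-erased Cauchy walk on a cycle has growth exponent $(\sqrt{17}-3)/2$.
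\end{abstract}

\section{Introduction and notations}

A planar Brownian motion reflected at a suitable angle has the same hull as $\mathrm{SLE}_6$, the scaling limit of a critical percolation interface \cite{LSW03}. Starting from exact identities for reflected random walks, Dub\'edat \cite{D04} found that it also satisfies an analogue of Watts' double-crossing formula, which was later proved for percolation itself \cite{D06,ShW}. Thus a reflected path may display the exact behaviour of percolation although it crosses itself freely.

Here we study another boundary rule with this effect, namely self-avoidance. Normally reflected Brownian motion in a half-plane, observed on the boundary, is a Cauchy process \cite{Sp}: its excursions from $x$ to $y$ have mass proportional to $(x-y)^{-2}$. Consider the chains of $n$ excursions whose endpoints are \emph{distinct} integers. Their total mass is
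$$
c_n=\sum_{\substack{\omega_0=0,\ \omega_1,\dots,\omega_n\in\Z\\ \text{all distinct}}}\ \prod_{i=1}^n\frac1{(\omega_i-\omega_{i-1})^2}.
$$
This is the partition function of the long-range self-avoiding walk in dimension $d=1$ with index $\alpha=1$. As for any self-avoiding walk, the basic problem is to find the exponents $\gamma$ and $\nu$ such that $c_n$ grows like $\mu^nn^{\gamma-1}$ and a typical walk has size $n^\nu$.

Above the upper critical dimension, which is $2\alpha$ for $\alpha<2$, the lace expansion gives random walk exponents for spread-out models \cite{HS,He}. Slightly below it, Slade \cite{Sl} obtained $\gamma$ to first order in $2\alpha-d$ for weakly self-avoiding walks. For the honeycomb lattice, $\mu$ is known \cite{DCS}, and a proof of $\nu=3/4$ is given in the recent preprint \cite{OAI}. None of these results applies to $d=\alpha=1$. In that case Flory's approximation $\nu\approx 3/(d+\alpha)$ suggests $3/2$, and there are numerical studies \cite{Gr,ZLHFD}, but we know of no earlier exact solution.

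We shall prove that, for every $n$,
$$
c_n=\frac{(2\pi)^{2n}\,n!^2}{(2n+1)!}\,a_n,\qquad\text{where}\quad a_0=1,\quad n(n+1)a_n=\sum_{i+j=n-1}a_ia_j .
$$
Moreover, the probability that the walk is still self-avoiding after reduction modulo $N$ is exactly $\prod_{j=1}^n(1-j^2/N^2)$ (Theorem 1). It follows that $c_n\sim A\mu^n\sqrt n$ and that the diameter is $n^{3/2+o(1)}$, so that $\gamma=\nu=3/2$ (Theorems 2 and 3). The enumeration holds for polymers of any tree shape. In particular, $k$ walks issued from one point avoid each other with exponent $k-(\sqrt{24k+1}-2)/3$, which for $k=2$ is the exponent $1/3$ of Cardy's formula. Applied to spanning trees, it gives the growth exponent $(\sqrt{17}-3)/2$ for the loop-erased Cauchy walk on a cycle (Theorem 4). This is a counterpart of Kenyon's planar exponent $5/4$ \cite{Ke}; long-range loop-erased walks were simulated in \cite{XPFD}.

The proofs are elementary. On a cycle with $N$ sites, the weight of a polymer is an odd polynomial in $N$, by a residue argument that is classical for trigonometric sums \cite{Za,Sz}. This polynomial vanishes when the polymer does not fit in the cycle, and for trees these trivial zeros determine it up to a constant. The constant is then read off from the first finite-size correction. The exact form of the weight $d^{-2}$ is essential, as it is for the Haldane--Shastry chain \cite{Ha,Sh}. We do not prove universality in the step weights, nor the existence of a scaling limit.

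Sections 2 to 4 contain the exact solution, and the exponents are derived in Section 5. Section 6 compares them with Brownian and percolation exponents. The last section treats random trees and loop-erased walks.

\medskip
Graphs are finite and have no loops, but may have multiple edges; $e(G)$ is the number of edges. An \emph{embedding} of $G=(V,E)$ is an injective map $x$ from $V$ to $\Z$ or to $\Z_N=\Z/N\Z$. Set
$$
c(G)=\sum_{x}\ \prod_{uv\in E}\frac1{(x_u-x_v)^2},\qquad
Z_N(G)=\sum_{x}\ \prod_{uv\in E}\frac1{\sin^2(\pi(x_u-x_v)/N)} .
$$
In the first sum $G$ is connected and $x$ runs over the embeddings in $\Z$ modulo translation. It is finite, as one sees by keeping only a spanning tree. In the second sum $N\ge1$ and $x$ runs over all embeddings in $\Z_N$. We will also use
$$
I_n=\int_0^1(4t(1-t))^n\,dt=\frac{4^nn!^2}{(2n+1)!},
$$
which satisfies $(2n+1)I_n=2nI_{n-1}$ and $I_n=\frac12\sqrt{\pi/n}\,(1+O(1/n))$.

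\section{Polynomiality}

\begin{Lem}
Let $G$ be connected. There is an odd polynomial that equals $Z_N(G)$ for every $N\geq1$. It has degree $2e(G)+1$ and leading coefficient $c(G)/\pi^{2e(G)}$.
\end{Lem}

The statement includes the values $N<|V|$, for which $Z_N(G)=0$.

\begin{proof}
For a finite nonempty set $V$, let $\mathcal A_V$ be the algebra of functions of $\theta\in\C^V$ that are polynomials in the $\cot(\theta_u-\theta_v)$, $u\ne v$. Call $f\in\mathcal A_V$ \emph{confined} if
$$
f(\theta+iy\mathbf 1_S)\to0\qquad(y\to\pm\infty)
$$
for every nonempty proper subset $S$ of $V$ and every $\theta$ whose coordinates are distinct modulo $\pi$. Each cotangent is either unchanged by the shift or tends to $\pm i$, so the convergence is locally uniform in $\theta$. Since $G$ is connected and $\sin^{-2}=1+\cot^2$, the function $\prod_{uv\in E}\sin^{-2}(\theta_u-\theta_v)$ is confined.

We show by induction on $|V|$ that, for confined $f$, the sum $\Sigma_N(f)$ of $f(\pi x/N)$ over all injective $x:V\to\Z_N$ is an odd polynomial in $N\geq1$. If $|V|=1$, then $f$ is a constant and $\Sigma_N(f)=Nf$. Otherwise fix $v\in V$ and let $V'=V\setminus\{v\}$. For $u\in V'$, consider the Laurent expansion
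$$
f\big|_{\theta_v=\theta_u+w}=\sum_kf_{u,k}\,w^k .
$$
It has finitely many negative powers. The $f_{u,k}$ lie in $\mathcal A_{V'}$, because the derivatives of $\cot$ are polynomials in $\cot$. They are also confined. Indeed, write $f_{u,k}$ as a Cauchy integral over a small circle in $w$. Shifting $S\subset V'$ then amounts to shifting $S\cup\{v\}$ in $f$ if $u\in S$, and $S$ otherwise.

Now let $\theta_u=\pi x_u/N$ for $u\in V'$, where $x$ is injective. The function $N\cot(N\theta_v)f$ of $\theta_v$ has period $\pi$ and tends to $0$ as $\Im\theta_v\to\pm\infty$. Hence its residues in a period sum to zero. All its poles are in $\frac\pi N\Z$. At a site not occupied by $x$, the residue is the value of $f$. At $\theta_v=\theta_u+w$ we have
$$
N\cot(N\theta_v)=N\cot(Nw)=\sum_{k\ge0}b_kN^{2k}w^{2k-1}
$$
with absolute constants $b_k$. Therefore
$$
\sum_{x_v\in\Z_N\setminus x(V')}f=-\sum_{u\in V'}\sum_{k\ge0}b_kN^{2k}f_{u,-2k},
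$$
and this holds even if the sum on the left is empty. Summing over $x$ gives the finite expansion $\Sigma_N(f)=-\sum_{u,k}b_kN^{2k}\Sigma_N(f_{u,-2k})$ for all $N\ge1$. This completes the induction.

Finally, describe an embedding in $\Z_N$ modulo rotation by its increments in $(-N/2,N/2]$ along a spanning tree of $G$. The quantity $(\pi/N)^2\sin^{-2}(\pi d/N)$ tends to $d^{-2}$, and is at most $\pi^2/(4d^2)$ for $0<|d|\le N/2$. By dominated convergence, $(\pi/N)^{2e(G)}Z_N(G)/N\to c(G)$. This gives the degree and the leading coefficient.
\end{proof}

\section{Hard rods}

Consider the segment $\{1,\dots,N\}$, and give the bond $\{m,m+1\}$ the weight $4m(N-m)$. A \emph{rod} of length $n\ge0$ occupies $n+1$ consecutive sites, and its weight is the product of the weights of its $n$ bonds. Let $R_N(n_1,\dots,n_k)$ be the total weight of the placements of $k$ labelled rods, of lengths $n_1,\dots,n_k$, on disjoint sets of sites.

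A \emph{cluster} is a finite family of rods in $\Z$, given up to a common translation, which is connected for the relation of sharing a site.

\begin{Lem}
Let $S(N)$ be the total weight of the translates of a given cluster that lie in $\{1,\dots,N\}$, and let $n$ be the sum of the lengths of its rods. There is an odd polynomial that equals $S(N)$ for every $N\ge1$. It has degree $2n+1$ and leading coefficient $I_n$.
\end{Lem}

\begin{proof}
The cluster covers $L$ consecutive sites, and the $s$-th bond between them belongs to $r_s\ge1$ rods. Put
$$
f(m,N)=\prod_{s=1}^{L-1}\big(4(m+s)(N-m-s)\big)^{r_s}.
$$
Since $f(m,N)=0$ when $1\le N-m\le L-1$, we have
$$
S(N)=\sum_{0\le m\le N-L}f(m,N)=\sum_{m=0}^{N-1}f(m,N).
$$
The last sum is a polynomial in $N$, whose value at $-N$ is $-\sum_{m=-N}^{-1}f(m,-N)$. As $f(m-N,-N)=f(m,N)$, this polynomial is odd. A Riemann sum gives $S(N)\sim I_nN^{2n+1}$.
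\end{proof}

A single rod of length $n$ does not fit when $1\le N\le n$. Hence
\begin{equation}\label{onerod}
R_N(n)=I_n\,N\prod_{j=1}^n(N^2-j^2).
\end{equation}
For a tree $T$ with $n$ edges, define $a(T)$ by
\begin{equation}\label{defa}
c(T)=\pi^{2n}I_n\,a(T).
\end{equation}
Up to this constant, trees on the cycle behave exactly like rods on the segment.

\begin{Prop}
Let $T_1,\dots,T_k$ be trees with $n_1,\dots,n_k$ edges. For every $N\ge1$,
$$
Z_N(T_1\sqcup\dots\sqcup T_k)=a(T_1)\cdots a(T_k)\,R_N(n_1,\dots,n_k).
$$
\end{Prop}

\begin{proof}
Let $B\subset\{1,\dots,k\}$ be nonempty, and let $H$ be a simple graph on $B$. Denote by $W_N(H)$ the weight of the families of embeddings of the $T_i$, $i\in B$, in $\Z_N$ such that the images of $T_i$ and $T_j$ meet whenever $ij$ is an edge of $H$. Set
$$
U_N(B)=\sum_{H\text{ connected on }B}(-1)^{e(H)}W_N(H).
$$
Inclusion--exclusion gives the Mayer expansion
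\begin{equation}\label{mayer}
Z_N(T_1\sqcup\dots\sqcup T_k)=\sum_{\mathcal P}\prod_{B\in\mathcal P}U_N(B),
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. Define $V_N(B)$ in the same way for rods, so that $R_N$ has the same expansion in terms of the $V_N(B)$.

Sort the families counted by $W_N(H)$ according to which vertices coincide. For connected $H$, this writes $W_N(H)$ as a sum of terms $Z_N(G)$, over a list of connected graphs $G$ that does not depend on $N$. These graphs are obtained by identifying vertices of different trees. Likewise, $V_N(B)$ is a fixed linear combination of cluster weights. By Lemmas 1 and 2,
$$
\Delta_N(B)=U_N(B)-V_N(B)\prod_{i\in B}a(T_i)
$$
is an odd polynomial of degree at most $2\sum_{i\in B}n_i+1$.

It suffices to show that $\Delta_N(B)=0$. By induction we may take $B=\{1,\dots,k\}$ and assume this for all smaller sets. Let $n=\sum n_i$. The forest has $n+k$ vertices, so both sides of the proposition vanish for $1\le N\le n+k-1$. Comparing their expansions, we get $\Delta_N(B)=0$ for these $N$. Being odd, the polynomial $\Delta_N(B)$ has at least $2n+2k-1$ zeros. If $k\ge2$, this exceeds $2n+1$, so the polynomial vanishes. If $k=1$, it has $2n+1$ zeros, and its coefficient of $N^{2n+1}$ is zero by (\ref{defa}), so it vanishes too.
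\end{proof}

The \emph{excluded volume} $A(T,T')$ of two trees is the weight of the pairs of embeddings in $\Z$ whose images meet, modulo a common translation. It is the sum of the $c(G)$ over the gluings $G$ that occur in $-U_N(\{1,2\})$. Two rods of lengths $i$ and $j$ overlap in $i+j+1$ relative positions. So, if $T$ and $T'$ have $i$ and $j$ edges, the leading coefficient of the identity $\Delta_N(\{1,2\})=0$ reads
\begin{equation}\label{virial}
A(T,T')=\pi^{2(i+j)}\,(i+j+1)\,I_{i+j}\,a(T)\,a(T').
\end{equation}

\begin{Rem}
The numbers $m(N-m)$ are those of the $N$-dimensional representation of $\mathfrak{sl}_2$, and similar sums over compositions of $N$ occur in the singular vectors of Benoit and Saint-Aubin \cite{BSA}. A different exact relation between branched polymers and hard-core gases is due to Brydges and Imbrie \cite{BI}. It concerns the sum over all tree shapes, whereas Proposition 1 holds for each shape, including the path.
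\end{Rem}

\section{Exact enumeration}

It remains to compute $a(T)$. Let $c(T;N)$ be the part of $c(T)$ coming from the embeddings that stay injective modulo $N$. Removing an edge $e$ from $T$ leaves two trees $T'_e$ and $T''_e$. For large $N$, a collision modulo $N$ is typically caused by a single long edge.

\begin{Lem}
For a fixed tree $T$ with $n\geq 1$ edges,
$$
\lim_{N\to\infty}N^2\big(c(T)-c(T;N)\big)=\frac{\pi^2}3\sum_eA(T'_e,T''_e).
$$
\end{Lem}

\begin{proof}
Orient the edges and describe an embedding by its increments $(d_e)$. Let $\mathcal C$ be the set of embeddings in $\Z$ for which two vertices $u\neq v$ are congruent modulo $N$. Its weight is $c(T)-c(T;N)$.

For such an embedding, some edge $e$ between $u$ and $v$ has $|d_e|\ge N/n$. Given $u,v,e$ and the other increments, $d_e$ lies in one class modulo $N$, so the sum of $d_e^{-2}$ is at most $C/N^2$, with $C$ depending only on $n$. Hence, for $M\geq1$, the elements of $\mathcal C$ having two or more edges longer than $M$ have total weight at most $C'/(MN^2)$.

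Let $N>2nM$. Every other element of $\mathcal C$ has exactly one edge $e$ longer than $M$; say it points from $T'_e$ to $T''_e$. Let $x'$ and $x''$ be the embeddings of these two trees, each translated so that its endpoint of $e$ is at $0$. Set $\mathcal D=\{x'_u-x''_v\}\subset[-nM,nM]$. The whole configuration belongs to $\mathcal C$ if and only if $d_e\in\mathcal D+rN$ for some integer $r\ne0$. The sum of $d_e^{-2}$ over these values is
$$
|\mathcal D|\,\frac{\pi^2}{3N^2}\,(1+o(1)).
$$
For fixed $M$ there are finitely many pairs $(x',x'')$. As $M\to\infty$, the sum of their weights multiplied by $|\mathcal D|$ increases to $A(T'_e,T''_e)$. We conclude by letting $N$, and then $M$, go to infinity.
\end{proof}

\begin{Thm}
Let $T$ be a tree with $n$ edges. Then
$$
c(T)=\frac{(2\pi)^{2n}\,n!^2}{(2n+1)!}\,a(T),
$$
where $a(T)=1$ if $n=0$, and otherwise
\begin{equation}\label{rec}
n(n+1)\,a(T)=\sum_ea(T'_e)\,a(T''_e).
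\end{equation}
Moreover, for every $N\ge1$,
\begin{equation}\label{modN}
\frac{c(T;N)}{c(T)}=\prod_{j=1}^n\Big(1-\frac{j^2}{N^2}\Big).
\end{equation}
\end{Thm}

\begin{proof}
The first formula is (\ref{defa}). The increments along a tree can be lifted from $\Z_N$ to $\Z$ independently of each other, and $\sum_{r\in\Z}(d+rN)^{-2}=(\pi/N)^2\sin^{-2}(\pi d/N)$. So $c(T;N)=(\pi/N)^{2n}Z_N(T)/N$, and (\ref{modN}) follows from Proposition 1 and (\ref{onerod}).

Comparing the term in $N^{-2}$ of (\ref{modN}) with Lemma 3, we get
\begin{equation}\label{sumrule}
\frac{n(n+1)(2n+1)}6\,c(T)=\frac{\pi^2}3\sum_eA(T'_e,T''_e).
\end{equation}
By (\ref{defa}) and (\ref{virial}), this is
$$
n(n+1)(2n+1)I_n\,a(T)=2nI_{n-1}\sum_ea(T'_e)\,a(T''_e).
$$
Since $(2n+1)I_n=2nI_{n-1}$, we obtain (\ref{rec}).
\end{proof}

When $T$ is a path, (\ref{rec}) is the recursion of the introduction. The first values are
$$
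c_1=\frac{\pi^2}3,\qquad c_2=\frac{4\pi^4}{45},\qquad c_3=\frac{\pi^6}{45},\qquad c_4=\frac{76\pi^8}{14175},
$$
in agreement with a direct summation by inclusion--exclusion.

\section{Critical exponents}

We treat walks and stars together. For $k\ge1$, let $c_n^{(k)}$ be the total weight of the $k$-tuples of self-avoiding walks from $0$ that have $n$ steps in all and are disjoint except at $0$. Walks of length zero are allowed, and $c_n^{(1)}=c_n$. Cutting an edge in one of the $k$ legs leaves a star and a path. So Theorem 1 gives $c_n^{(k)}=\pi^{2n}I_na_n^{(k)}$, with
$$
a_0^{(k)}=1,\qquad n(n+1)\,a_n^{(k)}=k\sum_{i+j=n-1}a_i^{(k)}a_j .
$$
By induction, $(n+1)6^{-n}\le a_n\le1$ and $a_n^{(k)}\le k^n$. Thus the radius of convergence $\rho$ of $\sum a_nu^n$ lies in $[1,6]$. Numerically, $\rho\approx4.6537$. Set
$$
y_k(t)=\sum_{n\ge0}a_n^{(k)}(\rho e^t)^{n+1},\qquad y=y_1 .
$$
The recursions become
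\begin{equation}\label{ode}
y''=y'+y^2,\qquad y_k''=y_k'+k\,y\,y_k .
\end{equation}
The function $y$ is holomorphic in $\{\Re t<0\}$. So is $y_k$, since its equation is linear, and hence its series converges there. Let
$$
p=\frac{\sqrt{24k+1}-1}2\ge2
$$
be the positive root of $p(p+1)=6k$.

\begin{Lem}
There is a constant $B_k>0$, with $B_1=6$, such that
$$
y_k(t)=B_k(-t)^{-p}+O(|t|^{1-p})\qquad(t\to0,\ \Re t<0).
$$
For every $\delta>0$, $y_k$ is bounded on $\{\Re t<0,\ |\Im t|\le\pi,\ |t|\ge\delta\}$.
\end{Lem}

\begin{proof}
Take first $t<0$ real. Then $y$ and $y'$ are positive and increasing, and they vanish at $-\infty$. If $y$ were bounded, $y'$ would be bounded by (\ref{ode}), and $y$ would extend analytically past $0$. This contradicts Pringsheim's theorem, so $y(0-)=\infty$. From $(y'^2/2-y^3/3)'=y'^2$ we get $0\le y'^2/2-y^3/3\le yy'$, whence
$$
\sqrt{2/3}\;y^{3/2}\le y'\le\sqrt{2/3}\;y^{3/2}+2y .
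$$
For $s=\sqrt{6/y}$ this reads $1\le-s'\le1+s$, so that $|t|\le s\le e^{|t|}-1$. In particular, $t^2y=6+O(|t|)$.

Next let $q=|t|\,y_k'/y_k>0$ and $\tau=-\log|t|$. By (\ref{ode}),
$$
\frac{dq}{d\tau}=kt^2y-q-q^2+|t|q=-(q+p+1-|t|)(q-p)+O(e^{-\tau}).
$$
The factor $q+p+1-|t|$ is at least $2$ when $|t|\le1$. Hence $q=p+O(e^{-\tau})$. Since $q=d\log y_k/d\tau$, there is $B_k>0$ such that
$$
y_k=B_k|t|^{-p}(1+O(|t|)),\qquad y_k'=pB_k|t|^{-p-1}(1+O(|t|)).
$$

To leave the real axis, put $Y(w)=r^2y(rw)$ and $Y_k(w)=r^py_k(rw)$ for small $r>0$. Then
$$
Y''=rY'+Y^2,\qquad Y_k''=rY_k'+kYY_k .
$$
For $r=0$ this system has the solution $(6w^{-2},B_k(-w)^{-p})$, which is smooth on the closed half-circle $\{|w|=1,\ \Re w\le0\}$. At $w=-1$, the values and derivatives of $(Y,Y_k)$ are within $O(r)$ of those of this solution. By Gronwall's lemma, they remain so uniformly along the open half-circle. This proves the first claim.

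For the second claim, since $|y_k(t)|\le y_k(\Re t)$, it is enough to bound $y_k(t+i\theta)$ for $-1\le t<0$ and $\delta/2\le|\theta|\le\pi$. As $a_0,a_1>0$, we have $|y(-1+i\theta)|<y(-1)$ and $|y'(-1+i\theta)|<y'(-1)$. By compactness there is $\varepsilon>0$ such that, for all these $\theta$ and for $j=0,1$,
$$
|y^{(j)}(-1+i\theta)|\le y^{(j)}(-1-\varepsilon).
$$
By (\ref{ode}), every derivative of $y$ is a polynomial in $y,y'$ with nonnegative coefficients. So the inequality holds for all $j$, and Taylor's formula gives $|y(t+i\theta)|\le y(t-\varepsilon)\le y(-\varepsilon)$. On these segments $y_k$ then solves a linear equation with bounded coefficients, and is bounded.
\end{proof}

\begin{Thm}
Let $\mu=\pi^2/\rho\approx2.1208$. As $n\to\infty$,
$$
c_n=\frac{3\sqrt\pi}\rho\,\mu^n\sqrt n\,\Big(1+O\Big(\frac{\log n}n\Big)\Big).
$$
More generally, for each $k\ge1$ there is $A_k>0$ such that
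$$
c_n^{(k)}=A_k\,\mu^n\,n^{\frac12\sqrt{24k+1}-2}\,\Big(1+O\Big(\frac{\log n}n\Big)\Big).
$$
\end{Thm}

\begin{proof}
By Lemma 4, throughout the unit disc,
$$
\sum_na_n^{(k)}(\rho u)^{n+1}=B_k(1-u)^{-p}+O(|1-u|^{1-p}).
$$
By Cauchy's formula on the circle $|u|=1-1/n$, the error term has coefficients $O(n^{p-2}\log n)$. Hence
$$
a_n^{(k)}\rho^{n+1}=\frac{B_k}{\Gamma(p)}\,n^{p-1}+O(n^{p-2}\log n).
$$
It remains to multiply by $\pi^{2n}I_n\rho^{-n-1}$.
\end{proof}

We turn to the size of the walk. Let $\P_n$ be the law on $n$-step self-avoiding walks from $0$ that is proportional to their weight, and let $D_n=\max_{i,j}|\omega_i-\omega_j|$. The end-to-end distance has no first moment, so we measure it with moments of order $q<1$.

\begin{Thm}
There is a constant $C$ such that, for all integers $n,L\ge1$,
$$
\P_n(D_n<L)\le\exp\Big(-\frac{n^3}{3L^2}\Big),\qquad
\P_n(D_n>L)\le C\,\frac{n^{3/2}(1+\log L)}L .
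$$
In particular, $\log D_n/\log n\to3/2$ in probability. For $0<q<1$ there is $C_q$ such that, for $n\ge2$,
$$
C_q^{-1}\,n^{3/2}\le\big(\E_n|\omega_n|^q\big)^{1/q}\le C_q\,n^{3/2}\log n .
$$
\end{Thm}

\begin{proof}
A walk with $D_n<L$ is injective modulo $L$. So the first bound follows from (\ref{modN}).

If we drop the avoidance between the parts before and after the $i$-th step, we get
$$
\sum_{i=1}^n\P_n(\omega_i-\omega_{i-1}=d)\le\frac{\sigma_n}{d^2},\qquad
\sigma_n=\frac1{c_n}\sum_{i+j=n-1}c_ic_j .
$$
By Theorem 2, $\sigma_n$ is of order $n^{3/2}$. A step longer than $L$ therefore occurs with probability at most $2\sigma_n/L$, and the other steps have mean total length at most $2\sigma_n(1+\log L)$. Markov's inequality gives the second bound. Integrating it gives the upper bound on the moments.

For the lower bound, let $X$ be the number of steps of length at least $L=\lceil Kn^{3/2}\rceil$, where $K\ge1$. Given the shapes of the two parts on either side of a step, the values of that step which create an intersection form the set $\mathcal D$ in the proof of Lemma 3. The allowed values with $|d|\ge L$ have weight at least $2/L-|\mathcal D|/L^2$. Using (\ref{sumrule}), we get
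$$
\E_nX\ge\frac{2\sigma_n}L-\frac{Cn^3}{L^2}.
$$
Dropping avoidance as before, we also have
$$
\E_nX(X-1)\le\frac C{L^2c_n}\sum_{i+j+l=n-2}c_ic_jc_l\le\frac{Cn^3}{L^2},
$$
$$
\P_n\big(X\ge1,\ |\omega_n|\le n^{3/2}\big)\le\frac{\sigma_n(2n^{3/2}+1)}{L^2}\le\frac{Cn^3}{L^2}.
$$
Since $\mathbf 1_{X\ge1}\ge X-X(X-1)$, it follows that $\P_n(|\omega_n|>n^{3/2})\ge c/K-C/K^2$, with absolute constants $c,C>0$. This is positive for a large fixed $K$.
\end{proof}

We expect that the logarithms in the upper bounds can be removed, but have not proved it. On a cycle the scale $n^{3/2}$ appears with no such loss. Let $\chi_N(z)$ be the susceptibility of the walk on $\Z_N$ with the periodized step weights $(\pi/N)^2\sin^{-2}(\pi d/N)$.

\begin{Cor}
For every real $s$,
$$
\lim_{N\to\infty}\frac1N\,\chi_N\big(\mu^{-1}e^{sN^{-2/3}}\big)=\frac{3\sqrt\pi}\rho\int_0^\infty\sqrt x\;e^{sx-x^3/3}\,dx .
$$
\end{Cor}

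\begin{proof}
By (\ref{modN}), $\chi_N(z)=\sum_{n<N}c_nz^n\prod_{j\le n}(1-j^2/N^2)$. The product is at most $e^{-n^3/(3N^2)}$, and it tends to $e^{-x^3/3}$ when $n\sim xN^{2/3}$. Theorem 2 and dominated convergence give the result.
\end{proof}

\section{Relation with Cardy's formula}

For $z<1/\mu$, choose a self-avoiding walk from $0$ with probability proportional to its weight times $z^n$, where $n$ is its number of steps. By Theorems 2 and 3, the corresponding length scale is $\ell=(1-\mu z)^{-3/2}$.

\begin{Cor}
As $z\uparrow1/\mu$, the probability that $k$ independent such walks meet only at $0$ is asymptotic to a positive constant times $\ell^{-x_k}$, where
$$
x_k=k-\frac{\sqrt{24k+1}-2}3=\frac{(\sqrt{24k+1}-4)^2-1}{24}.
$$
\end{Cor}

\begin{proof}
This probability is $\sum_nc_n^{(k)}z^n\big/\big(\sum_nc_nz^n\big)^k$. By Theorem 2, it is asymptotic to a constant times $(1-\mu z)^{3k/2-p+1/2}$.
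\end{proof}

These numbers are familiar in the plane. The half-plane Brownian intersection exponents are \cite{LSW01}
$$
\tilde\xi(h_1,\dots,h_m)=\frac{\big(\sum_i\sqrt{24h_i+1}-(m-1)\big)^2-1}{24},
$$
so the corollary says that $\tilde\xi(1/3,\,x_k,\,1/3)=k$. Here $1/3=x_2$ is the exponent with which Cardy's crossing probability vanishes as a side shrinks. The values $x_2=1/3$, $x_5=2$ and $x_7=10/3$ are the half-plane exponents of percolation for one, three and four arms \cite{SmW}. Finally, $1/\nu=2/3$ is the dimension of the set where $\mathrm{SLE}_6$ touches the boundary \cite{AS}.

There is a heuristic explanation, which is not used in any proof. Fix the endpoints of a walk and the set of sites it visits, and sum its weight over the order of the visits. The result is the correlation function for a single Brownian excursion to pass near all these boundary points (see \cite{FW}). It depends only on the hull of the excursion, and Brownian and percolation hulls obey the same restriction property \cite{LSW03}. The self-avoiding walk thus describes such a hull attracted to the boundary. At the critical attraction, one expects it to touch the boundary as an unconditioned percolation cluster does.

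This suggests that the rescaled range of the walk converges to a set which is locally the boundary trace of a percolation cluster. That statement remains a conjecture; what is proved here is the equality of the exponents.

\section{Spanning trees}

We now let the shape of the tree vary. Let $\tau_N$ be the sum of $a(T)$ over all trees on the vertex set $\{1,\dots,N\}$. By (\ref{rec}),
$$
N(N-1)\,\tau_N=\frac12\sum_{m=1}^{N-1}\binom Nm m(N-m)\,\tau_m\tau_{N-m},
$$
and by induction $\tau_N=(N-1)!\,2^{1-N}$. A tree on $n+1$ integers that contains $0$ has $n!$ labellings in which $0$ gets the label $1$. This gives the enumeration of lattice trees.

\begin{Cor}
The trees with $n$ edges, with vertices in $\Z$ and containing $0$, have total weight $(2\pi^2)^n\,n!^2/(2n+1)!$.
\end{Cor}

Next, choose a spanning tree of the complete graph on $\Z_N$ with probability proportional to $\prod_{xy}\sin^{-2}(\pi(x-y)/N)$, the product being over its edges. Relabel its vertices by a uniform bijection onto $\{1,\dots,N\}$, and call $Q_N$ the resulting law.

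\begin{Prop}
For $N\ge2$, the law $Q_N$ can be sampled as follows. Choose $m$ uniformly in $\{1,\dots,N-1\}$, and then a uniform subset of size $m$. Put independent trees with laws $Q_m$ and $Q_{N-m}$ on this subset and on its complement. Join a uniform vertex of the first tree to a uniform vertex of the second.
\end{Prop}

\begin{proof}
The probability $Q_N(T)$ is proportional to $Z_N(T)$, so it equals $a(T)/\tau_N$ by Proposition 1. Let $m_e$ be the number of vertices of $T'_e$. The procedure produces $T$ with probability
$$
\sum_e\frac2{(N-1)\binom N{m_e}m_e(N-m_e)}\,\frac{a(T'_e)\,a(T''_e)}{\tau_{m_e}\tau_{N-m_e}}
=\frac{\sum_ea(T'_e)\,a(T''_e)}{N(N-1)\,\tau_N}.
$$
By (\ref{rec}), this is $a(T)/\tau_N$.
\end{proof}

Consider the random walk with step law $3/(\pi^2d^2)$, $d\ne0$, reduced modulo $N$. Run it from $0$ until it hits an independent uniform point of $\Z_N$, and erase its loops chronologically. Let $L_N$ be the mean number of vertices that remain.

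\begin{Thm}
Let $\lambda=(1+\sqrt{17})/2$. Then
$$
\sum_{N\ge1}NL_Nu^N=\frac u{(1-u)^\lambda}\ {}_2F_1(1-\lambda,2-\lambda;2;u),
$$
and, as $N\to\infty$,
$$
L_N\sim\frac{\Gamma(\sqrt{17})}{\lambda\,\Gamma(\lambda)^3}\;N^{(\sqrt{17}-3)/2}.
$$
\end{Thm}

\begin{proof}
Apart from pauses, the walk is the one with conductances $\sin^{-2}(\pi(x-y)/N)$. In a spanning tree weighted by the product of its conductances, the path between two vertices has the law of the loop-erased walk between them \cite{Wi}. So $L_N$ is the mean number of vertices on the path between two independent uniform vertices under $Q_N$.

In Proposition 2, these two vertices lie either in the same part or in different parts. In the second case, the path crosses each part between two independent uniform vertices. Hence
$$
N^2L_N=\frac1{N-1}\sum_{m=1}^{N-1}\Big(m^2L_m+(N-m)^2L_{N-m}+2m(N-m)(L_m+L_{N-m})\Big).
$$
With $f_N=NL_N$, this reads $f_1=1$ and $N(N-1)f_N=2\sum_{m<N}(2N-m)f_m$. So $F(u)=\sum f_Nu^N$ satisfies
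$$
F''=\frac{2F'}{1-u}+\frac{4F}{u(1-u)^2}.
$$
Since $\lambda(\lambda-1)=4$, the substitution $F=u(1-u)^{-\lambda}H$ turns this into the hypergeometric equation with parameters $(1-\lambda,2-\lambda;2)$, with $H(0)=1$. This proves the first formula.

The coefficients of $H$ are absolutely summable, and Gauss' formula gives
$$
H(1)=\frac{\Gamma(2\lambda-1)}{\Gamma(\lambda+1)\Gamma(\lambda)}.
$$
The coefficients of $(1-u)^{-\lambda}$ are increasing and asymptotic to $N^{\lambda-1}/\Gamma(\lambda)$. By dominated convergence, $f_N\sim H(1)N^{\lambda-1}/\Gamma(\lambda)$.
\end{proof}

\begin{Rem}
The exponent $(\sqrt{17}-3)/2$ is known from other recursive structures, such as the random triangulations of the disc studied by Curien and Le Gall \cite{CLG}. Proposition 2 explains its appearance here: once the positions of the vertices are forgotten, the spanning tree is itself built by uniform splitting.
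\end{Rem}

\end{document}
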